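\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global controllability of the Boltzmann equation]{Small-time global approximate controllability of the Boltzmann equation: cutoff hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

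\begin{abstract}
We study the controllability of the spatially inhomogeneous Boltzmann equation with angular cutoff, for hard potentials and Maxwell molecules, $0\le\gamma<1$. On the torus $\T^3$, with a source located in a region $\omega$ that is not dense, exact controllability fails in every time. We prove that approximate controllability holds, globally, in any time and from any nonempty open set $\omega$. Every bounded, rapidly decaying density can be steered arbitrarily close to every integrable density, along a nonnegative bounded solution. For $\gamma>0$ the approximation includes any prescribed velocity moment. The same conclusion holds in bounded domains, with the incoming particles as control.
\end{abstract}
\subjclass[2020]{35Q20, 93B05, 28A75}
\keywords{Boltzmann equation, global controllability, Besicovitch sets}
\maketitle

\tableofcontents

\section{Introduction}
The subject of this paper is the basic model of a dilute gas, the Boltzmann equation
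\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad x\in\T^3=\R^3/\Z^3,\ v\in\R^3 .
\end{equation}
Here $Q(f,f)=Q^+(f,f)-\nu[f]f$, with
\begin{gather*}
Q^+(f,g)(v)=\int_{\R^3}\int_{\Sp}|v-v_*|^\gamma\, b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)f(v')g(v_*')\,d\sigma dv_*,\qquad \nu[f]=|\cdot|^\gamma*_vf,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{gather*}
We assume throughout that
\begin{equation}\label{eq:kernel}
0\le\gamma<1,\qquad b\ \text{is positive and bounded},\qquad \int_{\Sp}b\,d\sigma=1 .
\end{equation}
This covers Maxwell molecules and all hard inverse power laws, under Grad's cutoff. Replacing $b$ by its even part does not change $Q(f,f)$, so we take $b$ even; then $Q^+$ is symmetric.

Bounded solutions of \eqref{eq:B} exist for a short time \cite{KS}, and for all time near a Maxwellian \cite{Ukai,DHWY}. For general large data the global solutions at our disposal are the renormalized ones of DiPerna--Lions \cite{DL}, and for very hard potentials Jiang--Shao--Wei--Zhang--Zhou \cite{JSWZZ} have recently constructed smooth solutions that blow up. We refer to Villani \cite{Villani} for an introduction to the equation.

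\subsection{The control of kinetic equations}
Suppose that particles can be injected and removed in a nonempty open set $\omega\subset\T^3$. This gives the control system
\begin{equation}\label{eq:C}
\partial_tf+v\cdot\nabla_xf=Q(f,f)+g,\qquad g=0\ \text{ for }x\notin\omega .
\end{equation}
Can the gas be driven from any state to the vicinity of any other one, in any given time? For viscous fluids this is the question of J.-L.~Lions, answered on closed surfaces by Coron--Fursikov \cite{CF} and for slip boundary conditions by Coron--Marbach--Sueur \cite{CMS}. These works rely on Coron's return method \cite{Coron}.

In kinetic theory the return method was introduced by Glass \cite{Glass}. He proved exact controllability results for the Vlasov--Poisson system, which are global when $\omega$ contains a hyperplane. They were extended to external forces by Glass--Han-Kwan \cite{GHK} and to the Vlasov--Stokes system by Moyano \cite{Moyano}. In these collisionless models the control creates a field that carries every characteristic into $\omega$.

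For collisional models the theory is mostly linear. Klibanov--Yamamoto \cite{KY} and Acosta \cite{Acosta} proved the exact controllability of radiative transport, where the speeds stay away from zero. The Kolmogorov equation was treated by Beauchard--Zuazua \cite{BZ} and Le Rousseau--Moyano \cite{LRM}. Geometric conditions for the decay of linear Boltzmann equations are due to Bernard--Salvarani \cite{BS}, Han-Kwan--L\'eautaud \cite{HKL} and Dietert--H\'erau--Hutridurga--Mouhot \cite{DHHM}.

The closest results for the nonlinear equation use controls that act on every particle. Basile--Benedetto--Bertini--Heydecker \cite{BBBH} connect any two states of finite entropy of the spatially homogeneous equation by modifying the collision rates. Gu\'ery-Odelin--Muga--Ruiz-Montero--Trizac \cite{GO} connect Maxwellians by means of a time-dependent harmonic trap. To our knowledge the controllability of \eqref{eq:C} has remained open, even for small data and in large time.

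Three difficulties stand in the way.
\begin{itemize}
\item There is no force, so a slow particle far from $\omega$ cannot be brought there. Conversely, a slow particle emitted in $\omega$ does not get anywhere in a short time.
\item The target is an arbitrary function of $(x,v)$, whereas collisions push the gas towards a local Maxwellian. The equation cannot be run backwards among nonnegative densities.
\item For large data the control must also keep the solution bounded.
\end{itemize}
Our answer to all three is to use collisions with very fast particles as an actuator.

\subsection{The main results}
Let $\jp v=(1+|v|^2)^{1/2}$ and $L^1_k=L^1(\jp v^kdxdv)$. We denote by $\cS$ the space of measurable functions $f$, of $v$, of $(x,v)$ or of $(t,x,v)$, such that $\jp v^kf\in L^\infty$ for every $k$. A subscript $+$ indicates nonnegative functions. A \emph{trajectory} is a pair $(f,g)\in\cS_+\times\cS$ that solves \eqref{eq:C} on a compact time interval in the sense of distributions. Then $f$ is continuous in time with values in every $L^1_k$, and it is determined by $f(0)$ and $g$ (Proposition \ref{prop:cauchy}).

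We begin with an elementary obstruction to exact controllability.

\begin{theorem}\label{thm:no}
Let $\overline\omega\ne\T^3$ and $T>0$. Every trajectory with $f(0)>0$ a.e.\ satisfies $f(T)>0$ a.e.\ on the nonempty open set $\{(x,v):x-tv\notin\overline\omega\text{ for all }t\in[0,T]\}$. In particular \eqref{eq:C} is not exactly controllable in any time.
\end{theorem}

Our main result is that approximate controllability holds with no restriction on the time, on the control region or on the size of the states.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:kernel}. Let $\omega\subset\T^3$ be open and nonempty, and let $T>0$. Let $k\ge0$ be arbitrary if $\gamma>0$, and let $k=0$ if $\gamma=0$. For every $f_0\in\cS_+$, every nonnegative $f_1\in L^1_k$ and every $\eps>0$, there is a trajectory $(f,g)$ on $[0,T]$ such that
\[
f(0)=f_0,\qquad \|f(T)-f_1\|_{L^1_k}\le\eps .
\]
\end{theorem}

\begin{remark}
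The states are not assumed to be close to an equilibrium or bounded from below, and the existence of a bounded solution up to time $T$ is part of the statement. For instance, a Maxwellian can be turned almost entirely into two cold clouds, with prescribed shapes and velocities, far away from $\omega$.
\end{remark}

\begin{remark}
The control has the form $g=S-af$ with $S,a\ge0$. It injects particles in $\omega$ and absorbs them there at a rate $a\le C\jp v$.
\end{remark}

\begin{remark}
Hard spheres, $\gamma=1$, are not covered. Section \ref{sec:comments} explains why this case is critical for our method.
\end{remark}

In a bounded domain it is enough to inject particles through the boundary.

\begin{theorem}\label{thm:boundary}
Let $\Omega\subset\R^3$ be a bounded open set of class $C^1$ with outer normal $n$, and let $\gamma,k,T,\eps$ be as in Theorem \ref{thm:main}. Let $f_0\in\cS_+$ and $0\le f_1\in L^1_k$ be given on $\Omega\times\R^3$. There is an incoming datum $g\in\cS_+$ such that the problem
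\[
\begin{cases}
\partial_tf+v\cdot\nabla_xf=Q(f,f)&\text{in }(0,T)\times\Omega\times\R^3,\\
f=g&\text{for }x\in\partial\Omega,\ v\cdot n(x)<0,\\
f(0)=f_0
\end{cases}
\]
has a unique solution $f\in\cS_+$, and this solution satisfies $\|f(T)-f_1\|_{L^1_k}\le\eps$.
\end{theorem}

The rest of the paper is arranged as follows. Section \ref{sec:damped} presents the strategy, a damped Cauchy problem and a relaxed control system. Section \ref{sec:beams} shows that relaxed trajectories are approximated by true ones. Sections \ref{sec:selection} and \ref{sec:cooling} are the core of the paper; they show that the relaxed system can remove and create slow particles at will. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:comments} lists some questions. Two technical proofs are deferred to Appendices \ref{app:A} and \ref{app:B}.

\section{The damped problem and our control strategy}\label{sec:damped}

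\subsection{Our control strategy}
The proof has three ingredients.
\begin{itemize}
\item \emph{Fast beams act as an absorption.} A beam of speed $U\gg1$ and density $U^{-\gamma}$ hits slow particles at a rate of order one. Both products of such a collision have speed of order $U$, and they collide again before reaching $\omega$ with probability roughly $U^{\gamma-1}$. In the limit the beam only adds a term $-\mu(t,x)f$ to the equation.
\item \emph{An absorption that ignores velocities can still select them.} If $\mu$ is concentrated on suitable Besicovitch type sets in space-time, it multiplies $f$ by almost any prescribed function of $(x,v)$ with values in $[0,1]$, in an arbitrarily short time.
\item \emph{Selection and relaxation create slow particles.} We fill the torus with a very hot gas, which takes little time. We then repeatedly cut off its tail and let it thermalize. This produces an arbitrarily dense slow gas, out of which the target is carved.
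\end{itemize}
Fast particles as carriers of the control come from Glass \cite{Glass}, and the enlargement of the set of controls by a singular limit is in the spirit of Agrachev--Sarychev \cite{AS}. The second step is a relative of Falconer's digital sundial \cite{Falconer} and uses the covering theorem of Davies and Cs\"ornyei \cite{Davies,Csornyei}. The third is the evaporative cooling of atomic physics, in the stepwise form of Davis--Mewes--Ketterle \cite{DMK}.

\subsection{Fast particles and the gain term}
For $f$ defined on $I\times\T^3\times\R^3$ we set
\[
f^\sharp(v)=\operatorname*{ess\,sup}_{(t,x)\in I\times\T^3}|f(t,x,v)|,\qquad \|f\|_{k,I}=\int_{\R^3}\jp v^kf^\sharp(v)\,dv .
\]
We omit $I$ when it is clear, and use the same notation for functions of $(x,v)$ or of $v$. Norms of this type were used in \cite{AEP,GMM}. They dominate those of $L^1_k$. We have $Q^+(f,g)^\sharp\le Q^+(f^\sharp,g^\sharp)$. Since $|v-v_*|$ and $\jp{v'}$ are at most $\jp v\jp{v_*}$,
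\begin{equation}\label{eq:crude}
|\nu[f]|\le\jp v^\gamma\|f\|_\gamma,\qquad \|Q^+(f,g)\|_k\le\|f\|_{k+\gamma}\|g\|_{k+\gamma}.
\end{equation}
We let $\cS^c$ be the set of $f\in\cS$ that are continuous in $(t,x)$ for a.e.\ $v$. Continuous compactly supported functions are dense in $\cS^c$ for each norm $\|\cdot\|_k$, because $v\mapsto f(\cdot,v)$ is Bochner integrable. From now on
\[
\lambda:=\frac{1-\gamma}2>0 .
\]

Fix $\chi\in C_c^\infty(\omega)$ with $\chi\ge0$ and $\int\chi=1$, and put
\[
d(v)=\sum_{n\in\Z^3\setminus\{0\}}\frac{|\hat\chi(n)|}{|n\cdot v|},\qquad \tau_T(v)=\min\Big\{T,\ d(v)+\frac1{\jp v}\Big\}.
\]
Expanding $\chi$ in Fourier series gives
\begin{equation}\label{eq:ergodic}
\int_0^s\chi(x-s'v)\,ds'\ge s-d(v).
\end{equation}
The function $\tau_T$ bounds the lifetime of a particle when absorption is switched on in $\omega$. It need not be small at high speed, because of resonant directions, but it is small on average. The next lemma is a simple form of the free path estimates of \cite{DDG,BGW}.

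\begin{lemma}\label{lem:tau}
Let $a\ge\jp v\chi(x)$. If $\partial_tu+v\cdot\nabla_xu+au=S$ on $[t_0,t_0+T]$, then
\begin{equation}\label{eq:duhamel}
u^\sharp\le u(t_0)^\sharp+\tau_TS^\sharp .
\end{equation}
Moreover $d$ is finite a.e.\ on $\Sp$, and for $0\le\theta<1$, $c\in\R^3$ and $r>0$,
\begin{equation}\label{eq:sphere}
\int_{\Sp}\tau_T(c+r\sigma)\,d\sigma\le C_\theta T^{1-\theta}r^{-\theta}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:ergodic}, the source in Duhamel's formula is integrated against a kernel of mass at most $\int_0^Te^{-\jp v(s-d(v))_+}ds\le\tau_T(v)$. This gives \eqref{eq:duhamel}. The case $\theta=0$ of \eqref{eq:sphere} is clear. For $0<\theta<1$ we have $\tau_T\le T^{1-\theta}(d^\theta+|v_1|^{-\theta})$ and $d^\theta\le\sum|\hat\chi(n)|^\theta|n\cdot v|^{-\theta}$, where $\sum|\hat\chi(n)|^\theta<\infty$. It remains to note that, for a unit vector $e$,
\[
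\int_{\Sp}|e\cdot(c+r\sigma)|^{-\theta}d\sigma=2\pi\int_{-1}^1|e\cdot c+rs|^{-\theta}ds\le\frac{4\pi}{1-\theta}r^{-\theta}.\qedhere
\]
\end{proof}

Post-collisional velocities are spread over a sphere of radius $|v-v_*|/2$, so \eqref{eq:sphere} compensates for the growth of the kernel.

\begin{lemma}\label{lem:gain}
Let $F,G\ge0$ be functions of $v$ and let $k\ge0$.
\begin{itemize}
\item[(i)] For $w=\min\{\jp v^k,N\}$ with $1\le N\le\infty$,
\[
\|w\tau_TQ^+(F,G)\|_0\le C_kT^{1-\gamma}\big(\|wF\|_0\|G\|_0+\|F\|_0\|wG\|_0\big).
\]
\item[(ii)] With $\eta=\min\{\gamma,\lambda\}$,
\[
\|\tau_TQ^+(F,G)\|_{k+\eta}\le C_{k,T}\big(\|F\|_k\|G\|_\gamma+\|F\|_\gamma\|G\|_k\big).
\]
\item[(iii)] With $E_U=U^{-3-\gamma}\one_{|v|\le U}$ and $U\ge1$,
\[
\|\tau_TE_U\|_{2\gamma}\le C_TU^{-\lambda},\qquad \|\tau_TQ^+(E_U,G)\|_\gamma\le C_TU^{-\lambda}\|G\|_\gamma .
\]
\end{itemize}
\end{lemma}
\begin{proof}
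The weak form of $Q^+$ and \eqref{eq:sphere} give, for any weight $w\ge0$ and $0\le\theta<1$,
\[
\int w\tau_TQ^+(F,G)\,dv\le\iint K(v,v_*)\,\sup_\sigma w(v')\,F(v)G(v_*)\,dvdv_*,
\]
with a kernel $K$, independent of $\theta$, such that $K\le C_\theta T^{1-\theta}|v-v_*|^{\gamma-\theta}$.

For (i), take $\theta=\gamma$ and use $w(v')\le2^k(w(v)+w(v_*))$.

For (ii), the choices $\theta=\gamma$ and $\theta=\gamma+\eta$ give $K\le C_T\jp{v-v_*}^{-\eta}$. Since $\jp v\le2\jp{v-v_*}\jp{v_*}$, and symmetrically, we get
$K\jp{v'}^{k+\eta}\le C_{k,T}(\jp v^k\jp{v_*}^\eta+\jp v^\eta\jp{v_*}^k)$.

For (iii), take $\theta=\gamma+\lambda$. Polar coordinates give $\int_{|v|\le U}\tau_T\le C_TU^{3-\theta}$, which is the first bound. The second follows from $\jp{v'}\le\jp v\jp{v_*}$ and from $\int_{|v|\le U}|v-v_*|^{-\lambda}dv\le CU^{3-\lambda}$, which holds uniformly in $v_*$.
\end{proof}

\subsection{The Cauchy problem}
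We shall construct solutions through the damped equation
\begin{equation}\label{eq:E}
\partial_tf+v\cdot\nabla_xf+af=Q(f,f)+S\quad\text{on }[0,T],\qquad f(0)=f_0 .
\end{equation}
Here $f_0,S\in\cS_+$, and $a(t,x,v)$ is measurable with $\jp v\chi(x)\le a\le\Lambda\jp v$ for some $\Lambda$. It is essential that the constants below do not depend on $a$. The proof is in Appendix \ref{app:A}.

\begin{proposition}\label{prop:cauchy}
\begin{itemize}
\item[(i)] Problem \eqref{eq:E} has a unique maximal solution, which is in $\cS_+$ on compact time intervals. It extends to $[0,T]$ provided $\|f\|_{0,[0,t]}$ stays bounded.
\item[(ii)] For every $K$ there is $T_K\in(0,1]$ with the following property. If $\|f_0\|_2+\|S\|_2\le K$ and $T\le T_K$, then the solution exists on $[0,T]$, and $\|f\|_k\le C_{k,K}(\|f_0\|_k+\|S\|_k)$ for all $k\ge0$.
\item[(iii)] If $a$ is continuous and $f_0,S\in\cS^c$, then $f\in\cS^c$.
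\item[(iv)] Let $f,\tilde f\in\cS_+$ solve the equation in \eqref{eq:E} with the same $a,S$, or \eqref{eq:C} with the same $g$. Then
$\|f(t)-\tilde f(t)\|_{L^1_2}\le e^{t\|f+\tilde f\|_3}\|f(0)-\tilde f(0)\|_{L^1_2}$.
\end{itemize}
\end{proposition}

\subsection{The relaxed system}
A \emph{beam profile} is a function $\beta\in C_c^\infty(\T^3\times(\R^3\setminus\{0\}))$ such that $\beta\ge0$ and $z\cdot\nabla_x\beta(x,z)=0$ for $x\notin\omega$. Its \emph{rate} is the function $x\mapsto\int|z|^\gamma\beta(x,z)\,dz$. Let $\cB$ be the closure of the set of rates in $C(\T^3)$. It is a convex cone that contains the positive constants.

\begin{defi}\label{def:relaxed}
A function $\mu(t,x)$ is admissible on $[0,T]$ if it is a finite sum $\sum_j\alpha_j(t)\mu_j(x)$ with $0\le\alpha_j\in C_c^\infty(0,T)$ and $\mu_j\in\cB$. A relaxed trajectory is a triple $(f,g,\mu)$, with $f\in\cS_+$, $g\in\cS$ and $\mu$ admissible, such that
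\begin{equation}\label{eq:R}
\partial_tf+v\cdot\nabla_xf+\mu f=Q(f,f)+g,\qquad g=0\ \text{ for }x\notin\omega,
\end{equation}
and $g\ge-\Lambda\jp vf$ for some constant $\Lambda$.
\end{defi}

A solution of \eqref{eq:E} with $a=\jp v\chi+\mu$, and with $S$ vanishing outside $\omega$, is a relaxed trajectory: take $g=S-\jp v\chi f$. Relaxed trajectories can be concatenated. They are also preserved, for every $U>0$, by the scaling
\begin{equation}\label{eq:scaling}
(f,g,\mu)\longmapsto\big(U^{-2-\gamma}f(Ut,x,v/U),\ U^{-1-\gamma}g(Ut,x,v/U),\ U\mu(Ut,x)\big).
\end{equation}

\section{Absorption by fast beams}\label{sec:beams}
The following result reduces Theorem \ref{thm:main} to the relaxed system.

\begin{proposition}\label{prop:beams}
Let $(\bar f,\bar g,\mu)$ be a relaxed trajectory on $[0,T]$ and let $\eps>0$. There is $\delta>0$ such that every $f_0\in\cS_+$ with $\|f_0-\bar f(0)\|_\gamma\le\delta$ is the initial state of a trajectory of \eqref{eq:C} with
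\[
\|f(T)-\bar f(T)\|_\gamma\le\eps .
\]
Suppose moreover that $\gamma>0$, and that $\nu[\bar f]\ge c\jp v^\gamma$ for some $c>0$ and all $t$ close to $T$. Then the last norm can be replaced by $\|\cdot\|_k$ for any given $k$.
\end{proposition}
\begin{proof}
Below, $C$ depends only on $\bar f$, $T$ and the fixed data $\gamma,b,\chi$. The constant $C_\beta$ may also depend on the beam $\beta$. Neither depends on $U$.

\smallskip
\noindent\emph{Step 1: the control.} Write $\mu=\sum\alpha_j\mu_j$ and let $\delta\in(0,1)$. Choose beam profiles $\beta_j$ such that $\beta(t,x,z)=\sum\alpha_j(t)\beta_j(x,z)$ satisfies
\[
\Big|\mu-\int|z|^\gamma\beta\,dz\Big|\le\delta .
\]
After adding to each $\beta_j$ a small function of $z$ alone, we may assume that $|z\cdot\nabla_x\beta|\le\Lambda|z|\beta$ for some $\Lambda$. Increase $\Lambda$ so that $\Lambda\ge\|\chi\|_\infty$ and $\bar g\ge-\Lambda\jp v\bar f$. For $U\ge1$ set
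\[
\beta_U=U^{-3-\gamma}\beta(t,x,v/U),\qquad a=\Lambda\jp v\one_\omega,\qquad S=\bar g+v\cdot\nabla_x\beta_U+a(\bar f+\beta_U).
\]
Then $S\in\cS_+$, and $S$ vanishes outside $\omega$. Hence the maximal solution $f$ of \eqref{eq:E} solves \eqref{eq:C} with $g=S-af$.

\smallskip
\noindent\emph{Step 2: the error.} The function $h=f-\bar f-\beta_U$ satisfies
\begin{equation}\label{eq:h}
\partial_th+v\cdot\nabla_xh+(a+\nu[f])h=Q^+(h,h+2\bar f)-\nu[h]\bar f+r,
\end{equation}
where
\[
r=Q^+(\beta_U,\beta_U+2\bar f+2h)-\nu[f]\beta_U-\partial_t\beta_U+(\mu-\nu[\beta_U])\bar f .
\]
Consider an interval $[0,t_1]$ of existence on which $\|h\|_\gamma\le1$. Let $L\ge1$ bound $|z|$ on the support of $\beta$. Then $\beta_U^\sharp+(\partial_t\beta_U)^\sharp\le C_\beta E_{LU}$, and therefore $\|\beta_U\|_\gamma+\|f\|_\gamma\le C_\beta$. Since $|z|$ is bounded from below on the support of $\beta$,
\[
|\mu-\nu[\beta_U]|=\Big|\mu-\int\Big|z-\frac vU\Big|^\gamma\beta\,dz\Big|\le\delta+C_\beta\frac{|v|}U .
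\]
Lemma \ref{lem:gain}(iii) and \eqref{eq:crude} now give
\[
\|\tau_Tr^\sharp\|_\gamma\le C\delta+C_\beta U^{-\lambda}.
\]
On a subinterval $I=[t,t+s]$ of $[0,t_1]$ with $s\le1$, we apply \eqref{eq:duhamel} to \eqref{eq:h}, noting that $\nu[f]\ge0$. By Lemma \ref{lem:gain}(i) and \eqref{eq:crude},
\[
\|h\|_{\gamma,I}\le\|h(t)\|_\gamma+Cs^{1-\gamma}\|h\|_{\gamma,I}+C\delta+C_\beta U^{-\lambda}.
\]
We fix $s$ with $Cs^{1-\gamma}\le1/2$ and iterate at most $T/s+1$ times. Since $\beta$ vanishes at $t=0$, we have $\|h(0)\|_\gamma\le\delta$, and we obtain
\begin{equation}\label{eq:hbound}
\|h\|_{\gamma,[0,t_1]}\le C\delta+C_\beta U^{-\lambda}.
\end{equation}
Choose first $\delta$, then $\beta$, and then $U$, so that the right-hand side is at most $\min\{1/2,\eps\}$. The map $t\mapsto\|h\|_{\gamma,[0,t]}$ is continuous as long as $f$ exists, because $(\partial_t+v\cdot\nabla_x)h\in\cS$. A continuity argument and Proposition \ref{prop:cauchy}(i) show that $f$ exists on $[0,T]$ and that \eqref{eq:hbound} holds with $t_1=T$. As $h(T)=f(T)-\bar f(T)$, the first assertion follows.

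\smallskip
\noindent\emph{Step 3: higher moments.} Let $\gamma>0$. Fix an interval $J=[T-s_0,T]$ on which all the $\alpha_j$ vanish and $\nu[\bar f]\ge c\jp v^\gamma$. On $J$ we have $r=0$ and $f=\bar f+h$. By \eqref{eq:crude}, $\nu[f]\ge\frac c2\jp v^\gamma$ there as soon as $\|h\|_\gamma\le c/2$. Let $t\in J$, let $0<s<T-t$, and let $H$ be the function $h^\sharp$ taken over $[t,T]$. Duhamel's formula for \eqref{eq:h} gives, on $[t+s,T]$,
\[
|h|\le e^{-cs\jp v^\gamma/2}H+\tau_TQ^+(H,H+2\bar f^\sharp)+T\|H\|_\gamma\jp v^\gamma\bar f^\sharp .
\]
Since $\|H\|_\gamma\le1$, Lemma \ref{lem:gain}(ii) yields
\[
\|h\|_{l+\eta,[t+s,T]}\le C_{l,s,c}\|h\|_{l,[t,T]}\qquad\text{for all }l\ge\gamma ,
\]
with $\eta=\min\{\gamma,\lambda\}>0$. Finitely many applications give $\|h(T)\|_k\le C'\|h\|_{\gamma,[0,T]}$, where $C'$ does not depend on $\delta$, $\beta$ or $U$. We conclude with \eqref{eq:hbound}.
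\end{proof}

\section{Selection of velocities}\label{sec:selection}
A particle that starts at $(x,v)$ survives the absorption $\mu$ during the time $\delta$ with probability $e^{-D_\mu(x,v)}$, where
\[
D_\mu(x,v)=\int_0^\delta\mu(t,x+tv)\,dt .
\]
The functions $D_\mu$ are far from arbitrary; for example, $\int D_\mu\,dx$ does not depend on $v$. We show that all such constraints disappear once a set of small measure is disregarded. Later we shall need pointwise upper bounds on the solution, so the approximation has to be one-sided.

\begin{defi}
Let $Z$ be a compact space with a finite Borel measure, and let $\mathcal C\subset C(Z)_+$ be a convex cone. Its upper closure $\mathcal C^\uparrow$ is the set of $\psi\in C(Z)_+$ such that for every $\eps>0$ there is $\Phi\in\mathcal C$ with
\[
\Phi\ge\psi-\eps\ \text{ everywhere on }Z,\qquad |\{\Phi>\psi+\eps\}|<\eps .
\]
\end{defi}
The set $\mathcal C^\uparrow$ is a convex cone, it is closed under uniform limits, and $(\mathcal C^\uparrow)^\uparrow=\mathcal C^\uparrow$. We write $B_R$ for the closed ball of radius $R$ centered at the origin.

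\begin{proposition}\label{prop:sundial}
Let $\delta>0$, $R\ge1$ and $Z=\T^3\times B_R$. Let $\cD$ be the cone of the functions $D_\mu$, with $\mu$ admissible on $[0,\delta]$. Then $\cD^\uparrow=C(Z)_+$.
\end{proposition}

\subsection{A planar lemma}
We use the following form of Davies' theorem \cite{Davies}.

\begin{theorem}[Cs\"ornyei, \cite{Csornyei}]\label{thm:davies}
For every measurable set $A\subset\R^2$ there is a Borel set of lines whose union has the same Lebesgue measure as $A$, and which contains, for each point of $A$, lines through that point in a residual set of directions.
\end{theorem}

\begin{lemma}\label{lem:planar}
Let $R\ge1$, $\eta>0$ and $Z=\T\times[-R,R]$. Let $\cP_\eta$ be the cone of finite sums $\sum_j\phi_j(y+t_jp)$, $(y,p)\in Z$, with $\phi_j\in C(\T)_+$ and $|t_j|<\eta$. Then $\cP_\eta^\uparrow=C(Z)_+$.
\end{lemma}
\begin{proof}
\emph{Step 1: the indicator function of a band.} Let $-R<c_1<c_2<R$. We show that $\one_{(c_1,c_2)}(p)$ is a limit in measure of elements of $\cP_1$. We use a variant of the Perron tree in binary digits; compare \cite{Keich}. For $N\ge1$, define two blocks of points
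\[
p_k=R-\frac kN(R-c_2),\qquad p_{N+k}=-R+\frac kN(R+c_1),\qquad 1\le k\le N .
\]
For $\epsilon\in\{0,1\}^{2N}$ let $\ell_\epsilon(p)=\sum_{k=1}^{2N}\epsilon_k2^{-k}(p-p_k)$, and set
\[
\Phi_N(y,p)=\sum_\epsilon\big(1-4^N\operatorname{dist}(y+\ell_\epsilon(p),\Z)\big)_+ .
\]
Then $\Phi_N\in\cP_1$ and $\int_\T\Phi_N(y,p)\,dy=1$ for all $p$. We claim that
\begin{itemize}
\item[(a)] $\Phi_N\le C_{R,\kappa}$ for $c_1+\kappa\le p\le c_2-\kappa$, uniformly in $N$, for each $\kappa>0$;
\item[(b)] $|\{y:\Phi_N(y,p)\neq0\}|\to0$ as $N\to\infty$, for each $p\in(-R,c_1)\cup(c_2,R)$.
\end{itemize}

For (a), note that within each block $|p-p_k|$ is nonincreasing in $k$ and at least $\kappa$. Split $\ell_\epsilon=\ell'+\ell''$ according to the blocks. By looking at the first digit where two strings differ, we see that distinct strings give values of $\ell'$ at distance at least $2^{-N}\kappa$, and values of $\ell''$ at distance at least $4^{-N}\kappa$. Also $|\ell''|\le2R\,2^{-N}$. Suppose that $\ell_\epsilon(p)$ lies within $4^{-N}$ of a given real number. Then there are at most $1+(4R+2)/\kappa$ choices for the first block of digits, and for each of them at most $1+2/\kappa$ choices for the second. Since $|\ell_\epsilon|\le2R$, at most $4R+3$ integers are relevant. This proves (a).

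For (b), consider the block that lies on the same side of the band as $p$. Let $N'\in\{N,2N\}$ be its last index, and let $p_j$ be its point nearest to $p$. Then $|p-p_k|\le2R(k-j+1)/N$ for $j\le k\le N'$, so
\[
\sum_{k=j}^{2N}2^{-k}|p-p_k|\le\frac{8R}N2^{-j}+2R\,2^{-N'} .
\]
The support of $\Phi_N(\cdot,p)$ is thus covered by $2^{j-1}$ intervals of total length at most $C_R(N^{-1}+2^{j-N'})$. Since $N'-j\to\infty$, this proves (b).

Now let $\Psi=\frac1n\sum_{i=1}^n\Phi_N(y+y_i,p)$, where the $y_i$ are independent and uniformly distributed on $\T$. By (a), the expectation of $\iint|\Psi-1|^2$ over the band $c_1+\kappa\le p\le c_2-\kappa$ is at most $2RC_{R,\kappa}/n$. We fix $y_i$ for which this bound holds. By (b) and dominated convergence, the measure of $\{\Psi\ne0,\ p\notin[c_1,c_2]\}$ is at most $n\cdot o(1)$ as $N\to\infty$, whatever the $y_i$. It suffices to take $\kappa$ small, then $n$ large, and then $N$ large.

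\smallskip
\noindent\emph{Step 2: approximation in measure.} Write $\Psi=\sum\phi_j(y+t_jp)$, and let $\phi\in C(\T)_+$. For an integer $l>1/\eta$, the function
\[
\sum_j\phi\Big(y+\frac{t_j}lp\Big)\phi_j(ly+t_jp)
\]
belongs to $\cP_\eta$. Its difference with $\phi(y)\Psi(ly,p)$ tends to $0$ uniformly as $l\to\infty$, and the map $(y,p)\mapsto(ly,p)$ preserves the measure. Hence $\phi(y)\one_{(c_1,c_2)}(p)$ is a limit in measure of elements of $\cP_\eta$. Taking sums, the same is true of every $\psi\in C(Z)_+$.

\smallskip
\noindent\emph{Step 3: the one-sided bound.} Take $\Phi\in\cP_\eta$ with $|\{|\Phi-\psi|\ge\eps\}|<\eps/2$. Lift the compact set $\{\Phi\le\psi-\eps\}$ to a compact set $A\subset[0,1]\times[-R,R]$. Then $|A|<\eps/2$. The union of the lines given by Theorem \ref{thm:davies} lies in an open set $O$ with $|O|<\eps/2$. Each point of $A$ belongs to one of these lines of the form $\{y+tp=c\}$ with $|t|<\eta$. It therefore belongs to a strip $\{|y+tp-c|<r,\ |p|\le R\}$ contained in $O$. Finitely many such strips cover $A$. For each of them take a continuous function of $y+tp$ that is positive on the strip and zero elsewhere, and periodize the sum in $y$. We obtain $\Phi'\in\cP_\eta$, positive on $\{\Phi\le\psi-\eps\}$, with $|\{\Phi'\ne0\}|<\eps/2$. For $L$ large, $\Phi+L\Phi'$ has the two required properties.
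\end{proof}

\subsection{Localization along a beam}
Outside $\omega$ a beam is constant along its own direction. The planar lemma removes this constraint.

\begin{lemma}\label{lem:tubes}
We have $\cB^\uparrow=C(\T^3)_+$.
\end{lemma}
\begin{proof}
Fix $x_0\in\T^3$ and a unit vector $e$ with $d(e)<\infty$. By \eqref{eq:ergodic}, there are $s_-<-1$ and $s_+>1$ with $x_0+s_\pm e\in\omega$. We use orthonormal coordinates $y$ on $\R^3$, centered at a lift of $x_0$, with third axis along $e$. We denote by $\Pi$ the periodization of compactly supported functions. Choose $r\in(0,1/8)$ so that the two boxes $\{|y_1|,|y_2|\le4r,\ |y_3-s_\pm|\le r\}$ project into $\omega$. Let $R=\max|s_\pm|+1$, and let $0\le\zeta\in C_c^\infty(s_--r,s_++r)$ be equal to $1$ on $[s_-+r,s_+-r]$.

Let $|t|<r/(2R)$ and $0\le\phi_1,\phi_2\in C_c^\infty(-3r,3r)$. Let $\kappa(z)\ge0$ be smooth and supported very near $(-t,0,1)$, with $\int|z|^\gamma\kappa=1$. The function
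\[
\beta=\kappa(z)\,\Pi\Big[\zeta(y_3)\,\phi_1\Big(y_1-\frac{z_1}{z_3}y_3\Big)\phi_2\Big(y_2-\frac{z_2}{z_3}y_3\Big)\Big]
\]
is a beam profile. Indeed $z\cdot\nabla_y$ acts only on $\zeta$, and the result is supported in the two boxes. Shrinking the support of $\kappa$ gives
\begin{equation}\label{eq:tube}
\Pi\big[\zeta(y_3)\phi_1(y_1+ty_3)\phi_2(y_2)\big]\in\cB .
\end{equation}
By density this holds for all $\phi_1,\phi_2\in C_c(-3r,3r)_+$.

Now let $\psi_1,\psi_2,\psi_3\in C_c(-r,r)_+$. Apply Lemma \ref{lem:planar} to $\psi_1(y_1)\psi_3(y_3)$, with $(y,p)=(y_1,y_3)$ and $\eta=r/(2R)$. This gives a sum $\Phi=\sum\phi_j(y_1+t_jy_3)$. Multiply each $\phi_j$, viewed as a periodic function on $\R$, by a cutoff with values in $[0,1]$ that equals $1$ on $[-2r,2r]$ and is supported in $(-3r,3r)$. On $\{|y_3|\le R\}$ the new sum $\tilde\Phi$ satisfies $0\le\tilde\Phi\le\Phi$, equals $\Phi$ for $|y_1|\le r$, and vanishes for $|y_1|\ge4r$. Thus $\zeta(y_3)\psi_2(y_2)\tilde\Phi$ is at least $\psi_1\psi_2\psi_3-C\eps$ everywhere, and at most $\psi_1\psi_2\psi_3+C\eps$ outside a set of measure $C\eps$. Its support lies in a fixed compact set, and its periodization is in $\cB$ by \eqref{eq:tube}. Hence $\Pi[\psi_1(y_1)\psi_2(y_2)\psi_3(y_3)]\in\cB^\uparrow$.

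Sums of such products approximate uniformly every nonnegative continuous function supported near $x_0$. A partition of unity concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sundial}}
Let $t\in(0,\delta)$ and $\mu_0\in\cB$. Letting $\alpha$ concentrate at $t$ in $\mu=\alpha\mu_0$, we see that $\mu_0(x+tv)$ is a uniform limit of elements of $\cD$. For each $v$ the map $x\mapsto x+tv$ preserves the measure. Lemma \ref{lem:tubes} therefore gives $\phi(x+tv)\in\cD^\uparrow$ for all $\phi\in C(\T^3)_+$. This is the case $i=0$ of the following assertion:
\begin{equation}\label{eq:Hi}
\prod_{j=1}^3\phi_j(x_j+tv_j)\prod_{j=1}^i\psi_j(v_j)\in\cD^\uparrow\quad\text{for all }t\in(0,\delta),\ \phi_j\in C(\T)_+,\ \psi_j\in C(\R)_+ .
\end{equation}
Assume that it holds for $i-1$. Fix $t$ and the functions $\phi_j,\psi_j$, and let
\[
P_t=\prod_{j\ne i}\phi_j(x_j+tv_j)\prod_{j<i}\psi_j(v_j).
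\]
Given $\eps>0$, choose $\eta>0$ such that $t+s\in(0,\delta)$ and $|P_{t+s}-P_t|\le\eps$ on $Z$ whenever $|s|<\eta$. Lemma \ref{lem:planar}, applied to $\phi_i(y)\psi_i(p)$ with accuracy $\eps$, gives $\Phi(y,p)=\sum_l\tilde\phi_l(y+s_lp)\in\cP_\eta$. By the induction hypothesis,
\[
D=\sum_lP_{t+s_l}\,\tilde\phi_l\big(x_i+(t+s_l)v_i\big)\in\cD^\uparrow .
\]
All the terms are nonnegative, so
\[
(P_t-\eps)_+\Phi(x_i+tv_i,v_i)\le D\le(P_t+\eps)\Phi(x_i+tv_i,v_i).
\]
Hence $D$ is at least $P_t\,\phi_i(x_i+tv_i)\psi_i(v_i)-C\eps$ everywhere. It exceeds this product by more than $C\eps$ only on a set of measure at most $C\eps$. This proves \eqref{eq:Hi} for $i$.

Finally, sums of the products \eqref{eq:Hi} with $i=3$ are uniformly dense in $C(Z)_+$. \qed

\subsection{Trimming a state}
We now return to the nonlinear equation.

\begin{proposition}\label{prop:trim}
Let $\varphi,\psi\in\cS^c_+$ be functions of $(x,v)$, and let $k\ge0$ and $\eps>0$. There is a relaxed trajectory of duration at most $\eps$ from $\varphi$ to a state $\varphi'\in\cS_+^c$ such that
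\[
\|\varphi'\|_k\le\|\psi\|_k+\eps,\qquad \|\varphi'-\min\{\varphi,\psi\}\|_{L^1_k}\le\eps .
\]
\end{proposition}
\begin{proof}
Choose continuous $\varphi_1,\psi_1\ge0$, supported in some $Z=\T^3\times B_R$, with $\|\varphi-\varphi_1\|_k+\|\psi-\psi_1\|_k\le\eps/8$. For $\eta>0$ set
\[
m=\min\Big\{1,\frac{\psi_1+\eta}{\varphi_1+\eta}\Big\}.
\]
Then $-\log m\in C(Z)_+$ and $0\le m\varphi_1-\min\{\varphi_1,\psi_1\}\le\eta\one_Z$. For any $\delta>0$, Proposition \ref{prop:sundial} gives $\mu$, admissible on $[0,\delta]$, for which $\tilde m=e^{-D_\mu}$ has two properties. First, $\tilde m\le e^\eta m$ on all of $Z$. Second, $|\tilde m-m|\le\eta$ on $Z$, except on a set of measure at most $\eta$. Since $\tilde m\le1$ everywhere,
\[
\tilde m\varphi\le e^\eta(\psi_1+\eta\one_Z)+|\varphi-\varphi_1| .
\]
So we can fix $\eta$, independently of $\delta$, such that
\begin{equation}\label{eq:trim}
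\|\tilde m\varphi\|_k\le\|\psi\|_k+\eps/2,\qquad \|\tilde m\varphi-\min\{\varphi,\psi\}\|_{L^1_k}\le\eps/2 .
\end{equation}

Solve \eqref{eq:E} with $f_0=\varphi$, $a=\jp v\chi+\mu$ and $S=0$. By Proposition \ref{prop:cauchy}, for small $\delta$ the solution exists on $[0,\delta]$ and belongs to $\cS^c_+$. Moreover $\|f\|_{k+1}\le C$, with $C$ independent of $\delta$ and $\mu$. Integrating along characteristics, we find
\[
e^{-C\delta\jp v}\tilde m\varphi\le f(\delta,x+\delta v,v)\le\tilde m\varphi+\delta Q^+(f^\sharp,f^\sharp).
\]
By \eqref{eq:crude}, the function $f(\delta,x+\delta v,v)$ satisfies the two bounds \eqref{eq:trim} up to an error $C\delta$. The change of variables $x\mapsto x+\delta v$ preserves both norms. As $\delta\to0$, it moves the fixed function $\min\{\varphi,\psi\}$ by $o(1)$ in $L^1_k$. We take $\varphi'=f(\delta)$ with $\delta$ small.
\end{proof}

\section{Creation of slow particles}\label{sec:cooling}
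Since a state can be trimmed, it is enough to produce one that lies above the target.

\begin{defi}
For $T>0$, let $\cR(T)$ be the set of $\psi(x,v)\in\cS^c_+$ with the following property. For every $\eps>0$ there is a relaxed trajectory of duration at most $T+\eps$ from $0$ to a state $\varphi\in\cS^c_+$ such that $\|(\psi-\varphi)_+\|_{L^1}\le\eps$.
\end{defi}

The aim of this section is the following result.

\begin{proposition}\label{prop:all}
For every $T>0$, the set $\cR(T)$ contains all nonnegative continuous functions with compact support.
\end{proposition}

We shall use three properties of these sets.
\begin{itemize}
\item[(R1)] If $\psi\in\cR(T)$, $\psi'\in\cS^c_+$, $\psi'\le\psi$ and $T'\ge T$, then $\psi'\in\cR(T')$.
\item[(R2)] If $\psi\in\cR(T)$, then $U^{-2-\gamma}\psi(x,v/U)\in\cR(T/U)$ for all $U>0$.
\item[(R3)] If $\psi\in\cR(T)$ and $k\ge0$, there are relaxed trajectories of duration at most $T+o(1)$ from $0$ to states $\varphi_n\in\cS^c_+$ with $\|\varphi_n\|_k\le\|\psi\|_k+1$ and $\varphi_n\to\psi$ in $L^1_k$.
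\end{itemize}
The first is obvious and the second follows from \eqref{eq:scaling}. The third follows from Proposition \ref{prop:trim}, because
$\|\psi-\min\{\varphi,\psi\}\|_{L^1_k}^2\le\|(\psi-\varphi)_+\|_{L^1}\|\psi\|_{L^1_{2k}}$.

\subsection{A first lower bound}

\begin{lemma}\label{lem:seed}
Let $f\in\cS_+$ solve \eqref{eq:E} on $[0,T]$ with $a=\jp v\chi$ and $S=\chi e^{-|v|^2}$. For every $R$ there is $c>0$ such that $f\ge c$ on $[T/2,T]\times\T^3\times B_R$.
\end{lemma}
\begin{proof}
Since $a+\nu[f]\le C\jp v$,
\begin{equation}\label{eq:lower}
f(t,x,v)\ge e^{-CT\jp v}\int_0^t\big(S+Q^+(f,f)\big)(t-s,x-sv,v)\,ds .
\end{equation}
Choose orthonormal vectors $e_1,e_2$ with $d(e_i)<\infty$. By \eqref{eq:ergodic} and uniform continuity, there are $\ell,\eta>0$ such that $\int_0^\ell\chi(x-sw)\,ds\ge1/2$ for all $x$, whenever $|w-e_i|\le\eta$. For $U\ge4\ell/T$, the term $S$ in \eqref{eq:lower} then gives $f\ge c_U>0$ for $t\ge T/4$, all $x$, and $|v/U-e_i|\le\eta$.

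The collision $(v,v_*,\sigma)=(0,e_1+e_2,(e_1-e_2)/\sqrt2)$ has $v'=e_1$ and $v_*'=e_2$. Take $U$ large. By continuity and homogeneity, $|v'/U-e_1|\le\eta$ and $|v_*'/U-e_2|\le\eta$ for all $v\in B_R$, all $v_*/U$ in a small ball around $e_1+e_2$, and all $\sigma$ in a small cap. The integral of $b(e\cdot\sigma)$ over this cap is a positive continuous function of $e\in\Sp$. Hence $Q^+(f,f)$ is bounded from below by a positive constant on $[T/4,T]\times\T^3\times B_R$. A second use of \eqref{eq:lower} ends the proof.
\end{proof}

\subsection{Following a homogeneous solution}
Selection leaves errors that are small in $L^1$ but not in amplitude. We keep them from growing by trimming at regular intervals.

\begin{lemma}\label{lem:flow}
Let $F(t,v)\in\cS_+$ solve $\partial_tF=Q(F,F)$ on $[0,t_1]$. If $F(0)\in\cR(T)$, then $F(t_1)\in\cR(T+t_1)$.
\end{lemma}
\begin{proof}
The function $F$ is in $\cS^c$, and it solves the equation in \eqref{eq:E} with $a=\jp v\chi$ and $S=aF$. Let $K=\|F\|_3+1+\|S\|_2$, the norms being taken over $[0,t_1]$. Take $\varphi_n$ from (R3) with $\psi=F(0)$ and $k=3$. Let $f_n$ solve \eqref{eq:E} with these $a,S$ and with $f_n(0)=\varphi_n$. For $t\le\min\{T_K,t_1\}$, Proposition \ref{prop:cauchy} shows that $f_n$ exists on $[0,t]$, belongs to $\cS^c_+$, and is bounded in $\|\cdot\|_3$ uniformly in $n$. By part (iv) of that proposition, $f_n(t)\to F(t)$ in $L^1_2$. Each $f_n$ is a relaxed trajectory, so $F(t)\in\cR(T+t)$. We repeat the argument finitely many times with the same $K$.
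\end{proof}

\subsection{Evaporative cooling}
Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. We recall the stability of $M$, for data that do not depend on $x$.

\begin{theorem}[Ukai \cite{Ukai}; see {\cite[Section 1]{DHWY}} for these kernels and weights]\label{thm:ukai}
There is $\eps_0>0$ with the following property. Let $F_0(v)\ge0$ have the same mass, momentum and energy as $M$, and let $\|\jp v^5M^{-1/2}(F_0-M)\|_{L^\infty}\le\eps_0$. Then $\partial_tF=Q(F,F)$ has a global solution $F\ge0$ with $F(0)=F_0$, and
$\|\jp v^5M^{-1/2}(F(t)-M)\|_{L^\infty}\le Ce^{-ct}$ for some $C,c>0$.
\end{theorem}

If $F$ solves the homogeneous equation, then so does
\begin{equation}\label{eq:homscale}
\rho V^{-3}F(\rho V^\gamma t,v/V),\qquad \rho,V>0 .
\end{equation}
Cutting off a far tail of $M$ removes much more energy than mass. The next lemma quantifies this.

\begin{lemma}\label{lem:cycle}
There are $R\ge1$, $q\in(0,1)$ and $t_*>0$ such that the homogeneous solution $F$ with initial state $G=M\one_{B_R}$ is in $\cS_+$ on $[0,t_*]$ and satisfies
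\[
F(t_*,v)\ge q^{\lambda}q^{-3}G(v/q).
\]
\end{lemma}
\begin{proof}
Define $\delta$ and $q>0$ by $\int G=1-\delta$ and $\int|v|^2G=3(1-\delta)q^2$. The function $(1-\delta)^{-1}q^3G(qv)$ has the same mass, momentum and energy as $M$. As $R\to\infty$ we have $\delta\to0$ and $q\to1$, so this function tends to $M$ in the norm of Theorem \ref{thm:ukai}. For large $R$, that theorem and \eqref{eq:homscale} show that $F$ is global and converges uniformly to $(1-\delta)q^{-3}M(v/q)$. Hence there is $t_*>0$ with
\[
F(t_*,v)\ge(1-\delta)^2q^{-3}G(v/q).
\]
Next, $3(1-\delta)q^2\le3-R^2\delta$. Using $-\log(1-\delta)\le2\delta$ for $\delta\le1/2$, we get
\[
\log q\le-\Big(\frac{R^2}6-1\Big)\delta,\qquad \log(1-\delta)^2\ge-4\delta .
\]
If $R$ is so large that $\lambda(R^2/6-1)\ge4$, then $q<1$ and $(1-\delta)^2\ge q^\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
Write $G_{\rho,V}=\rho V^{-3}G(v/V)$. Lemmas \ref{lem:flow} and \ref{lem:cycle}, together with \eqref{eq:homscale} and (R1), give
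\begin{equation}\label{eq:step}
G_{\rho,V}\in\cR(T)\quad\Longrightarrow\quad G_{q^\lambda\rho,\,qV}\in\cR\Big(T+\frac{t_*}{\rho V^\gamma}\Big).
\end{equation}
Lemma \ref{lem:seed} with $f_0=0$ and Proposition \ref{prop:cauchy} give $\rho_0,T_0>0$ with $G_{\rho_0,1}\in\cR(T_0)$. Since $1-\gamma=2\lambda$, property (R2) yields
\[
G_{\rho_0U^{2\lambda},\,U}\in\cR(T_0/U)\qquad\text{for all }U>0 .
\]
Fix $V\ge1$. Take $U=Vq^{-n}$ and apply \eqref{eq:step} $n$ times. Set $\rho_n=\rho_0V^{2\lambda}q^{-n\lambda}$. The successive states have parameters $(\rho_nq^{-j\lambda},Vq^{-j})$ with $j=n,\dots,0$. We arrive at
\[
G_{\rho_n,V}\in\cR(T_n),\qquad T_n=\frac{T_0q^n}V+\frac{t_*}{\rho_nV^\gamma}\sum_{j=1}^nq^{j(\lambda+\gamma)} .
\]
As $n\to\infty$ we have $\rho_n\to\infty$ and $T_n\to0$. A continuous function supported in $\T^3\times B_V$ lies below $G_{\rho_n,V}$ for large $n$, and (R1) concludes the proof.
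\end{proof}

\section{Controllability of the Boltzmann equation}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:no}]
The set in question is open, and it contains $(x,0)$ for every $x\notin\overline\omega$. Along a characteristic that avoids $\omega$, the derivative of $f$ is at least $-\nu[f]f$. By \eqref{eq:crude},
$f(T,x,v)\ge e^{-T\jp v^\gamma\|f\|_\gamma}f(0,x-Tv,v)$ a.e.\ on this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By density we may assume that $f_1$ is continuous with compact support. Let $T_1=\min\{T/3,T_K\}$ with $K=\|f_0\|_2$. We shall go near the vacuum on $[0,T_1]$, and from there to $f_1$ on $[T_1,T]$. The second stage is constructed first.

\smallskip
\noindent\emph{From the vacuum to the target.} By Proposition \ref{prop:all} and (R3), there are relaxed trajectories of duration at most $T/3$ from $0$ to states $\varphi_n$ with $\|\varphi_n\|_{k+2}\le C$ and $\varphi_n\to f_1$ in $L^1_k$. Continue each of them for a short time $s<T/3$ by solving \eqref{eq:E} with $a=\jp v\chi$ and $S=\chi e^{-|v|^2}$. By Proposition \ref{prop:cauchy}(ii), these solutions are bounded in $\|\cdot\|_{k+2}$, uniformly in $n$ and in small $s$. By \eqref{eq:crude}, their final states are within $Cs$ of $\varphi_n(x-sv,v)$ in $L^1_k$. For $s$ small and $n$ large they are therefore within $\eps/2$ of $f_1$.

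Preceding this by a rest at the vacuum, we obtain a relaxed trajectory $\bar f$ on $[T_1,T]$ with
\[
\bar f(T_1)=0,\qquad \|\bar f(T)-f_1\|_{L^1_k}\le\eps/2 .
\]
By Lemma \ref{lem:seed}, $\bar f\ge c>0$ on $[T-s/2,T]\times\T^3\times B_1$. Hence $\nu[\bar f]\ge c'\jp v^\gamma$ for $t$ close to $T$. We apply Proposition \ref{prop:beams}, using its first assertion if $\gamma=0$ and its second if $\gamma>0$. It gives $\delta>0$ such that every state $\varphi\in\cS_+$ with $\|\varphi\|_\gamma\le\delta$ can be steered on $[T_1,T]$, by a trajectory of \eqref{eq:C}, to within $\eps$ of $f_1$ in $L^1_k$.

\smallskip
\noindent\emph{From the initial state to the vacuum.} Let $0\le\alpha\in C_c^\infty(0,T_1)$ be equal to $1/\eta$ on $[\eta,T_1-\eta]$. Let $\tilde f$ solve \eqref{eq:E} on $[0,T_1]$ with $\tilde f(0)=f_0$, $a=\jp v\chi+\alpha(t)$ and $S=0$. This is a relaxed trajectory, since $1\in\cB$. By Proposition \ref{prop:cauchy}(ii), $\|\tilde f\|_2$ is bounded independently of $\eta$. Duhamel's formula gives
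\[
\tilde f(T_1)^\sharp\le e^{2-T_1/\eta}f_0^\sharp+3\eta\,Q^+(\tilde f^\sharp,\tilde f^\sharp).
\]
By \eqref{eq:crude}, $\|\tilde f(T_1)\|_\gamma\le\delta/2$ for small $\eta$. Proposition \ref{prop:beams} then provides a trajectory of \eqref{eq:C} on $[0,T_1]$ with $f(0)=f_0$ and $\|f(T_1)\|_\gamma\le\delta$. We concatenate the two stages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
The equation is invariant under translations and under $f\mapsto Lf(Lt,Lx,v)$. We may thus assume that $\overline\Omega\subset(0,1)^3$, and regard $\Omega$ as a subset of $\T^3$. Extend $f_0$ and $f_1$ by zero, and apply Theorem \ref{thm:main} with a ball $\omega$ disjoint from $\overline\Omega$. In $\Omega$ the resulting $f$ solves the uncontrolled equation. It is Lipschitz along almost every characteristic, so it has an incoming trace $g\in\cS_+$, which is the required control. Uniqueness follows from the proof of Proposition \ref{prop:cauchy}(iv). The only new term there is the outgoing flux, which has a favorable sign.
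\end{proof}

\section{Further comments}\label{sec:comments}
The most natural remaining case is that of hard spheres. For $\gamma=1$ the mean free path of a fast particle no longer grows with its speed. The particles knocked out by a beam then collide again before they reach $\omega$, and heat the gas. The scaling \eqref{eq:scaling} also stops increasing the density, which is what paid for the losses in the cooling. We do not know whether Theorem \ref{thm:main} holds in this case. Soft potentials and kernels without cutoff are not treated here either. For the latter, smoothing might even allow exact controllability to trajectories.

Our argument gives no useful bound on the cost of the control, since the speed of the beams is chosen after a Besicovitch set has been fixed. How does the optimal cost depend on $\eps$ and $T$? For Maxwell molecules, can the energy of the final state be controlled as well? Step 3 of Proposition \ref{prop:beams} requires $\gamma>0$.

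Finally, Theorem \ref{thm:boundary} uses the whole boundary. It would be interesting to control only a part of it, with specular or diffuse reflection elsewhere.

\appendix
\section{Proof of Proposition \ref{prop:cauchy}}\label{app:A}

\noindent\emph{Local existence.} Let $T\le1$. Consider the set of $f\ge0$ with $\|f\|_2\le2K$. By Fatou's lemma it is complete for the distance $\|f-\tilde f\|_\gamma$. Let $u=\Gamma f\ge0$ be the solution, given by integration along characteristics, of
\[
\partial_tu+v\cdot\nabla_xu+(a+\nu[f])u=Q^+(f,f)+S,\qquad u(0)=f_0 .
\]
By \eqref{eq:duhamel} and Lemma \ref{lem:gain}(i), $\|u\|_2\le K+CT^{1-\gamma}K^2$. The difference of $u$ and $\tilde u=\Gamma\tilde f$ solves an equation with the same left-hand side, zero initial value, and source $Q^+(f-\tilde f,f+\tilde f)-\nu[f-\tilde f]\tilde u$. Hence
\[
\|u-\tilde u\|_\gamma\le\big(CT^{1-\gamma}\|f+\tilde f\|_\gamma+T\|\tilde u\|_{2\gamma}\big)\|f-\tilde f\|_\gamma .
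\]
So $\Gamma$ is a contraction of this set for $T\le T_K$, where $T_K$ does not depend on $a$. Under the assumptions of (iii), dominated convergence shows that $\Gamma$ preserves continuity in $(t,x)$ for a.e.\ $v$. This property passes to limits in $\|\cdot\|_\gamma$, which proves (iii).

\smallskip
\noindent\emph{Moments and continuation.} Suppose that $\|f\|_0\le K'$ on some interval. On a subinterval $I=[t,t+s]$ we have
\begin{equation}\label{eq:major}
f^\sharp\le f(t)^\sharp+sS^\sharp+\tau_sQ^+(f^\sharp,f^\sharp).
\end{equation}
Multiply by $w=\min\{\jp v^k,N\}$ and use Lemma \ref{lem:gain}(i). If $s\le1$ and $4C_ks^{1-\gamma}K'\le1$, the last term is absorbed. Letting $N\to\infty$, we get $\|f\|_{k,I}\le2(\|f(t)\|_k+\|S\|_k)$. Iteration gives the bounds in (ii). The case $k=2$, combined with local existence, gives the continuation criterion in (i). That $f\in\cS$ is shown in Appendix \ref{app:B}.

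\smallskip
\noindent\emph{Stability and uniqueness.} We use the classical weighted estimate, see \cite{MW}. Let $h=f-\tilde f$ and $p=f+\tilde f\ge0$. Then
\[
Q(f,f)-Q(\tilde f,\tilde f)=Q^+(h,p)-\tfrac12\nu[p]h-\tfrac12\nu[h]p .
\]
Multiply the equation for $h$ by $\jp v^2\operatorname{sign}h$ and integrate. The term containing $a$ has a favorable sign. Since $b$ is even and $\jp{v'}^2+\jp{v_*'}^2+\jp{v_*}^2-\jp v^2=2\jp{v_*}^2$, we find
\[
\frac d{dt}\|h\|_{L^1_2}\le\iiint|v-v_*|^\gamma\jp{v_*}^2|h(v)|\,p(v_*)\,dv_*dvdx\le\|p\|_3\|h\|_{L^1_2}.
\]
This proves (iv), and with it uniqueness. \qed

\section{On the pointwise bounds}\label{app:B}
We show that the solution of Appendix \ref{app:A} belongs to $\cS$. Let $F=\jp v^kf^\sharp$, which is integrable. Since $\jp v\le\jp{v'}\jp{v_*'}$, inequality \eqref{eq:major} implies
\begin{equation}\label{eq:F}
F\le F_0+sQ^+(F,F),\qquad F_0=\jp v^k\big(f(t)^\sharp+sS^\sharp\big).
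\end{equation}
It suffices to prove that $F$ is bounded.

\subsection{The case $\gamma>0$}
We follow the method of Carleman \cite{Carleman}, on the whole time interval, so that $F_0\in\cS$. Let
\[
A_\theta(F)=\sup_{w\in\R^3}\int|v-w|^{-\theta}F(v)\,dv .
\]
For $0\le\theta<2$ we have $\int_{\Sp}|v'-w|^{-\theta}d\sigma\le C_\theta|v-v_*|^{-\theta}$. The weak form of $Q^+$ then gives
\[
A_\theta(Q^+(F,F))\le C_\theta\|F\|_{L^1}A_{\theta-\gamma}(F),\qquad\gamma\le\theta<2 .
\]
We have $A_0(F)<\infty$, and $A_\theta\le A_0+A_{\theta'}$ for $0\le\theta\le\theta'$. By \eqref{eq:F} and induction, $A_\theta(F)<\infty$ for all $\theta\in[0,2)$.

Next, let $e$ be a unit vector and $J$ an interval. The set $\{\sigma:e\cdot v'\in J\}$ has measure at most $4\pi|J|/|v-v_*|$, so
\[
\int_{e\cdot v\in J}Q^+(F,F)\,dv\le C|J|\,\|F\|_{L^1}A_{1-\gamma}(F).
\]
By \eqref{eq:F} there is a constant $P$ such that, for every $e$, the integral of $F$ over almost every plane orthogonal to $e$ is at most $P$. We finally use Carleman's representation (see \cite{Villani}), in which $|v'-v_*'|\ge|v'-v|$. For a.e.\ $v$ it gives
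\[
Q^+(F,F)(v)\le C\int_{\R^3}\frac{F(v')}{|v'-v|}\int_{v+(v'-v)^\perp}\frac{F(v_*')}{|v'-v_*'|^{1-\gamma}}\,dv_*'\,dv'\le CPA_{2-\gamma}(F).
\]
Hence $F$ is bounded.

\subsection{The case $\gamma=0$}
Since $b$ is even, $Q^+(F,F)=\mathcal LF$, where
\[
\mathcal LG(v)=2\iint_{(v-v_*)\cdot\sigma\ge0}b\,G(v')F(v_*')\,d\sigma dv_* .
\]
The operator $\mathcal L$ is positive, and its norm on $L^1$ is at most $\|F\|_{L^1}$. For fixed $v$ and $\sigma$, the map $v_*\mapsto v_*'$ is injective on the domain of integration, and its Jacobian is at least $1/8$. So the norm of $\mathcal L$ on $L^\infty$ is at most $C\|F\|_{L^1}$. Take $s$ so small, in terms of $\|f\|_k$, that $s\mathcal L$ has norm at most $1/2$ on both spaces. Iterating \eqref{eq:F} gives $F\le\sum_{n\ge0}(s\mathcal L)^nF_0$, which is bounded whenever $F_0$ is. We conclude by induction over consecutive intervals of length $s$.

\end{document}
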